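\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\bf A universal scaling limit and ageing for branching}\\[1mm]
{\Large\bf random walk of fixed size in random environment}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
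\end{center}

\begin{abstract}\noindent
We study $N$ particles that walk on $\Z^d$ and branch at rates given by an i.i.d.\ potential, one particle being removed at each birth. This is the Moran model in a random fitness landscape. For large $N$ and a wide range of superpolynomial times, we prove that the population occupies a single localised eigenfunction and that its position has a scaling limit. The limit moves through a Poisson process by always jumping to the nearest fitter point. It is the same for Pareto, Weibull and double-exponential potentials. For an arbitrary bounded potential, Bernoulli included, only the norm changes. It follows that the population ages on a logarithmic time scale.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Let $\xi=\{\xi(z):z\in\Z^d\}$ be i.i.d.\ and non-negative, and place $N$ particles at the origin. Each particle jumps to each neighbouring site at rate $1$, and splits in two at rate $\xi(z)$ while it is at $z$. At every split, one of the $N$ particles that were present is chosen uniformly and removed. This is a branching random walk in random environment whose size is held fixed. In population genetics it is the \emph{Moran model}: sites are types, jumps are mutations and $\xi$ is the fitness landscape. The basic question, as in the survey~\cite{Kon20}, is where the population is to be found at a late time.

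Two simplifications of this system have been studied in depth. The first lets $N\to\infty$ at a fixed time (see~\cite{DM00}). The distribution of the population then becomes proportional to the solution of the \emph{parabolic Anderson model} (PAM) of~\cite{GM90},
\[ \partial_t u=\Delta u+\xi u,\qquad u(\cdot,0)=\1_{\{0\}},\qquad \Delta f(z)=\sum_{y\sim z}\big(f(y)-f(z)\big). \]
Localisation, scaling limits and ageing for the PAM are known for Pareto~\cite{KLMS09,MOS11}, Weibull~\cite{ST14,FM14} and double-exponential~\cite{BKS18} potentials. At time $t$ the mass is at distance at least $t^{1-o(1)}$ from the origin, and the limit depends on the extreme value type of $\xi$.

The second simplification keeps the particles but drops the removals. Ortgiese and Roberts analysed this system for Pareto potentials. They showed that it behaves differently from its expectation, the PAM~\cite{OR16}, that it localises at one site~\cite{OR17}, and that it ages and converges to a ``lilypad model'' built on a Poisson process~\cite{OR18}. The last of these papers is our starting point.

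In both simplifications there is an unlimited supply of particles with which to cross regions of low fitness. A finite population is expected instead to be trapped at local peaks and to leave them by rare fluctuations. This picture goes back at least to McCaskill~\cite{McC84}, and was studied heuristically and numerically in~\cite{JK07}; see also~\cite{ATV97}. Rigorous results on valley crossing~\cite{BCS19,CKS21,EK21} concern a fixed finite set of types and a mutation probability that tends to zero. We are not aware of a scaling limit for a large finite population in an infinite random landscape.

We prove such a limit here, at a fixed mutation rate and in every dimension. The population travels a distance of order at most $\log t$, and the limit is \emph{universal}: it retains the order of the peaks but not their heights. No extreme value theory for the eigenvalues of $\Delta+\xi$ is therefore needed. We can treat every bounded potential, and also tails so heavy that the PAM is infinite.

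\subsection{Definitions and notation}

We use $|\cdot|$ for the $\ell^1$-norm on $\R^d$, $\dist$ for the associated distance, and $B(z,\rho)=\{x\in\Z^d:|x-z|\le\rho\}$. Put $H=\Delta+\xi$. For a finite set $D\subset\Z^d$, let $\la(D)$ be the largest eigenvalue of $H$ with zero boundary condition outside $D$, with $\la(\emptyset)=-\infty$. For a ball $B$, let $\pi_B$ be the corresponding eigenfunction, normalised to be a probability measure. Positive constants $c,C$ may depend on $d$ and on the law of $\xi(0)$, and may change from line to line.

\medskip\noindent\textbf{The environment}

We assume that $\xi(0)\ge0$ is not almost surely constant, and set
\[ a(s)=\inf\{x:\P(\xi(0)>x)\le s^{-d}\},\qquad s>1 . \]
We work under one of the following conditions.
\begin{itemize}
\item[(B)] $\xi(0)$ is bounded. We write $\xi^*$ for its essential supremum.
\item[(U)] $\xi(0)$ is unbounded, has a finite moment of some positive order, and $\log a(2s)/\log a(s)\to1$ as $s\to\infty$.
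\end{itemize}
Atoms are allowed. Condition (U) holds for Pareto laws of every index $\alpha>0$, and for the log-normal, Weibull, Poisson and double-exponential laws.

We attach to the environment a norm $\|\cdot\|$ on $\R^d$ and a length $r=r(T)$. Under (U), we take $\|\cdot\|=|\cdot|$ and any $r$ such that
\[ r\log a(r)\sim\log T . \]
For example, $r=\frac{\alpha\log T}{d\log\log T}$ in the Pareto case. Under (B), we take $r=\log T$, and $\|\cdot\|$ is the Lyapunov norm of the potential $\xi^*-\xi$, recalled in Section~\ref{ssn:background}. We write $\cB_\rho=\{x\in\R^d:\|x\|\le\rho\}$.

\medskip\noindent\textbf{The particle system}

Let $n_t(z)$ be the number of particles at $z$ at time $t$, and let $\mu_t=n_t/N$. The process does not explode, since new sites are reached only by jumps, which have total rate $2dN$. We write $P^\xi$ for its law given the environment and $\P$ for the joint law. Let $Z^{\max}(t)$ be a site maximising $n_t$, and put
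\[ W_T(\theta)=Z^{\max}(T^\theta)/r(T),\qquad \theta>0 . \]
All limits are taken as $T\to\infty$, with a population size $N=N(T)$ such that
\begin{equation}\label{eq:regime}
\frac{\log T}{\log N}\to\infty\qquad\text{and}\qquad \log\log T\le(\log N)^{1/(500d^2)} .
\end{equation}
For instance, $T=\exp((\log N)^k)$ is allowed for every $k>1$.

\medskip\noindent\textbf{The scaling limit: the nearest-fitter walk}

Let $\Pi$ be a Poisson process on $\R^d\times(0,\infty)$ with Lebesgue intensity. An atom $(x,u)$ has \emph{position} $x$ and \emph{rank} $u$, and atoms of smaller rank are called \emph{fitter}. We often identify an atom with its position. The \emph{parent} of an atom is the fitter atom nearest to it in the norm $\|\cdot\|$, and its \emph{step} is the distance to its parent. The \emph{line} of an atom consists of the atom, its parent, the parent of that, and so on.

Let $\cC_\rho$ be the event that the lines of all atoms in $\cB_\rho$ reach the fittest atom of $\cB_{2\rho}$ without leaving $\cB_{2\rho}$.

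\begin{lem}\label{le:limit}
Almost surely, the steps along every line are unbounded, and $\cC_{2^{-k}}$ occurs for infinitely many $k\ge1$.
\end{lem}

For $\theta>0$, follow the line of an atom $x$ up to the first atom whose step exceeds $\theta$. By Lemma~\ref{le:limit} the result is the same for all $x$ close enough to the origin. We call it $w(\theta)$, and we call $w$ the \emph{nearest-fitter walk}. It is self-similar: $w(c\,\cdot)$ has the law of $c\,w(\cdot)$.

For the Euclidean norm in the plane, these lines form the tree behind Aldous' Poissonian colouring, and he proved that they coalesce~\cite{Ald18}. The same rule appears in physics as a model of hopping relaxation at zero temperature~\cite{SFB89}.

\subsection{Main results}

In the following three theorems we assume (B) or (U), together with~\eqref{eq:regime}.

\begin{thm}\label{thm:scaling}
The finite-dimensional distributions of $(W_T(\theta))_{\theta>0}$ converge to those of $(w(\theta))_{\theta>0}$. Moreover, for each $\theta$, the largest distance from the origin reached by any particle by time $T^\theta$, divided by $r(T)$, is tight.
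\end{thm}

The limit is thus one and the same process for all potentials satisfying (U). Next we describe the population around its maximiser.

\begin{thm}\label{thm:local}\emph{Localisation.}
Let $B=B\big(Z^{\max}(T),(\log r)^{102d^2}\big)$. The following limits hold in probability.
\begin{enumerate}[label=(\roman*)]
\item $\|\mu_T-\pi_B\|_1\to0$.
\item If $\mu'$ is a second population in the same environment, whose size $N'$ also satisfies~\eqref{eq:regime}, then $\|\mu_T-\mu'_T\|_1\to0$.
\item If $\xi(0)$ is Pareto, then $\mu_T(Z^{\max}(T))\to1$.
\end{enumerate}
\end{thm}

By (ii), the state of the population is determined by the landscape and does not even depend on $N$, although each move is a rare event. Our last result compares the times $T$ and $T^\theta$, where~\cite{MOS11,OR18} compare two times with a fixed ratio.

\begin{thm}\label{thm:ageing}\emph{Ageing.}
For all $\theta>1$ and $\eps\in(0,2)$,
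\[ \P\big(\|\mu_{T^\theta}-\mu_T\|_1<\eps\big)\to I(\theta):=\P\big(w(\theta)=w(1)\big). \]
We have $0<I(\theta)<1$, with $I(\theta)\to1$ as $\theta\downarrow1$ and $I(\theta)\to0$ as $\theta\to\infty$.
\end{thm}

The second condition in~\eqref{eq:regime} comes from our method and is presumably not optimal. We do not identify a limit when $T$ is a fixed power of $N$. Several peaks can then be colonised at once, and we expect their heights to matter.

The proof has a spectral part and a dynamical part. In Section~\ref{sec:spectral} we divide space into small cells, rank them by a principal eigenvalue, and show that the best cells are not tied. We also find the cost of travelling between them. In Section~\ref{sec:scaling} we follow the Rayleigh quotient of $n_t$. For an infinite population this quantity increases, a classical analogue of Fisher's theorem~\cite{Jon78}. We show that for a finite population it almost increases, and that it controls the interaction well enough for sub- and supersolutions of $H$ to give matching bounds on crossing times.

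The delicate point is the beginning of the evolution. There the peaks are so close together that a colony can found another before it has taken over. We control such relays by an induction on scales in Section~\ref{ssn:confine}. Theorems~\ref{thm:local} and~\ref{thm:ageing} are deduced in Section~\ref{sec:ageing}.

\subsection{Background on Green functions}\label{ssn:background}

We collect some standard facts; see~\cite{AW15}. Since $\xi\ge0$, a non-negative principal eigenfunction $\phi$ of $D$ satisfies
\begin{equation}\label{eq:harnack}
\phi(x)\le(2d+\la(D))\,\phi(y)\qquad\text{for neighbours }x,y\in D.
\end{equation}
For $\ka>\la(D)$, let $g_D^\ka$ be the inverse of $\ka-H$ on $D$. Its entries lie in $[0,1/(\ka-\la(D))]$. The entry $g^\ka_D(x,y)$ is the sum, over nearest-neighbour walks $\omega$ from $x$ to $y$ in $D$, of the weights $\prod_i(2d+\ka-\xi(\omega_i))^{-1}$. Grouping the walks by their loop erasure $\gamma$ gives
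\begin{equation}\label{eq:saw}
g_D^\ka(x,y)=\sum_{\gamma}\prod_i g^\ka_{D\setminus\{\gamma_0,\dots,\gamma_{i-1}\}}(\gamma_i,\gamma_i).
\end{equation}
If $\ka-\la(D)\ge\chi/2$ with $\chi\in(0,1]$, we have the Combes--Thomas bound
\begin{equation}\label{eq:CT}
g_D^\ka(x,y)\le 4\chi^{-1}e^{-\chi|x-y|/(16d)} .
\end{equation}
Indeed, conjugation by $e^{\chi|\cdot-y|/(16d)}$ changes $H$ by an operator of norm at most $\chi/4$.

For $V\ge0$, let $e_V(x,y)=E_x[\exp(-\int_0^{\tau_y}V(X_t)\,dt);\tau_y<\infty]$, where $X$ is the walk with generator $\Delta$ and $\tau_y$ is the hitting time of $y$. We use the following result, applied to the discrete-time potential $\log(1+V/2d)$.

\begin{thm}[\cite{Zer98}]\label{thm:zerner}
Let $V$ be i.i.d., bounded, non-negative and not almost surely zero. There is a deterministic norm $\alpha_V$ on $\R^d$, the Lyapunov norm, such that $-\frac1n\log e_V(0,nx)\to\alpha_V(x)$ almost surely for each $x\in\Z^d$.
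\end{thm}

We have $e_V(x,z)\ge e_V(x,y)e_V(y,z)$, and $e_V\ge c$ for neighbours. Thus $\log e_V$ is Lipschitz in both arguments. Stationarity and a finite net then give, for each $K$ and as $s\to\infty$,
\begin{equation}\label{eq:shape}
\frac1s\max_{x,y\in B(0,Ks)}\big|\log e_V(x,y)+\alpha_V(x-y)\big|\to0\quad\text{in probability}.
\end{equation}

\section{Proof of the spectral estimates}\label{sec:spectral}

This section concerns only the environment, seen at a large spatial scale $s$. Put
\[ L=\log s,\quad \delta=e^{-L^{33}},\quad m=\lceil L^{37}\rceil,\quad h=m\lceil L^{14d^2}\rceil,\quad \Lambda_s=B(0,sL^{3d+6}). \]
A \emph{block} is a lattice cube $mk+[0,2m)^d$ and a \emph{cell} is a lattice cube $hk+[0,h)^d$, where $k\in\Z^d$. For a cell $Q$, let $z_Q$ be its corner $hk$, and let $Y_Q$ be the maximum of $\la(B)$ over the blocks $B\subset Q$. The $Y_Q$ are i.i.d. Define the non-increasing function
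\[ \ka_s(u)=\inf\{x:\P(Y_Q>x)\le u(h/s)^d\} . \]
We can write $Y_Q=\ka_s(u_Q)$, where the \emph{ranks} $u_Q$ are independent and uniform on $(0,(s/h)^d)$. This may require additional randomness, which we regard as part of the environment.

Call a pair $(D,\ka)$ \emph{admissible} if
\[ D\subset\Lambda_s,\qquad \ka_s(L)\le\ka\le\ka_s(1/L),\qquad \la(D)\le\ka-\delta . \]
The two main results of this section are as follows.

\begin{prop}\label{prop:env}
Let $s$ be large.
\begin{enumerate}[label=(\roman*)]
\item If $0<u<u'\le L$ and $u'-u\ge L^{-3d}$, then $\ka_s(u)>\ka_s(u')+10\delta$.
\end{enumerate}
Moreover, the following hold with probability at least $1-L^{-2}$.
\begin{enumerate}[label=(\roman*),start=2]
\item Any two cells of rank at most $L$ that meet $\Lambda_s$ are at distance at least $s^{9/10}$.
\item If $u\le L$, $D\subset\Lambda_s$ and all cells meeting $D$ have rank at least $u$, then $\la(D)\le\ka_s(u)+\delta$.
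\item For all admissible $(D,\ka)$ and $x,y\in D$,
$\ g_D^\ka(x,y)\le\exp(L^{100d^2})\,(2d+\ka)^{-c|x-y|}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:sharp}
Take $s=r(T)$ and fix $K,M,\eps>0$. With probability tending to one,
\[ g_D^\ka(x,y)\le T^{-\|x-y\|/r+\eps} \]
for all admissible $(D,\ka)$ with $\ka\ge\ka_r(M)$ and all $x,y\in D\cap B(0,Kr)$.
\end{prop}

Section~\ref{ssn:sparse} proves parts (ii) and (iii) of Proposition~\ref{prop:env}, and Section~\ref{ssn:ties} proves part (i). The Green function bounds are in Section~\ref{ssn:decay}.

\subsection{Large eigenvalues come from single blocks}\label{ssn:sparse}

We start with a counting bound that will be used three times.

\begin{lem}\label{le:animal}
There is $p_0=p_0(d)>0$ with the following property. Partition $\Z^d$ into a grid of equal cubes and mark them independently, each with probability at most $p\le p_0$. For any $x$ and $k\ge1$, with probability at least $1-2e^{-k}$, every finite connected set $S\ni x$ meets at most $k+p^{1/(2d)}|S|$ marked cubes.
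\end{lem}

\begin{proof}
Otherwise, for some $j>k$, a connected set of at most $n=jp^{-1/(2d)}$ sites containing $x$ meets $j$ marked cubes. List them along a tour of a spanning tree, starting from $x$. The successive differences of their grid indices form a vector in $\Z^{dj}$ of $\ell^1$-norm at most $2n$. There are at most $(2e(1+2n/(dj)))^{dj}\le(6e)^{dj}p^{-j/2}$ such vectors. So the probability for a given $j$ is at most $((6e)^dp^{1/2})^j\le e^{-j}$.
\end{proof}

Choose $b=b(s)$ with $\P(\xi(0)>b)\le e^{-\sqrt L}\le\P(\xi(0)\ge b)$. It tends to the essential supremum of $\xi(0)$. We can therefore fix $x_0$ and $c_1>0$ such that $q=\P(\xi(0)\le x_0)>0$ and $b\ge x_0+2c_1$ for large $s$. Sites with $\xi\le x_0$ are called \emph{low}.

With probability at least $\exp(-2^dL^{3/4})$ we have $\xi\ge b$ throughout a given cube of side $\lceil L^{1/(4d)}\rceil$. The eigenvalue of the cube is then at least $b-CL^{-1/(2d)}$. Since this probability exceeds $L(h/s)^d$,
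\begin{equation}\label{eq:kb}
\ka_s(L)\ge b-L^{-1/(3d)}>0 .
\end{equation}
Also $\max_Q\xi-2d\le Y_Q\le\max_Q\xi$, which gives $a(s(4u)^{-1/d})-2d\le\ka_s(u)\le a(su^{-1/d})$ for $u\le L$. Put $\beta(s)=\log(2d+a(s))$. Using~\eqref{eq:kb} under (B) and the last bounds under (U), we obtain
\begin{equation}\label{eq:beta}
\log(2d+\ka_s(u))\sim\beta(s)\quad\text{locally uniformly in }u\in(0,\infty).
\end{equation}
Our assumptions also give $c\le\beta(s)\le CL$, $\ka_s(1/L)\le s^C$ and $r\beta(r)\asymp\log T$.

Now partition $\Z^d$ into \emph{tiles} of side $j=\lceil L^{1/(8d)}\rceil$. A tile is \emph{bad} if it contains a site with $\xi>b$ or fewer than $qj^d/2$ low sites. This has probability at most $\exp(-cL^{1/8})$. For a function $f$ on a good tile, with average $\bar f$,
\[ \sum(f-\bar f)^2\le Cj^2\sum_{x\sim y}(f(x)-f(y))^2,\qquad \tfrac q2j^d\bar f^{\,2}\le2\sum_{\text{low}}f^2+2\sum(f-\bar f)^2, \]
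the first bound being the Poincar\'e inequality. Summing over tiles shows that
\begin{equation}\label{eq:good}
\la(D)\le b-\chi,\qquad\chi:=cL^{-1/(4d)},\qquad\text{if $D$ meets no bad tile.}
\end{equation}
By~\eqref{eq:kb}, the bound~\eqref{eq:CT} applies to such $D$ whenever $\ka\ge\ka_s(L)$.

Let $\cN$ be the set of sites within distance $L^{34}$ of a bad tile. Apply Lemma~\ref{le:animal} with $k=L^2$ at every $x\in\Lambda_s$. With probability at least $1-1/s$, every connected $S\subset\Lambda_s$ is within distance $L^{34}$ of at most $L^2+e^{-L^{1/9}}|S|$ bad tiles. Consequently
\begin{equation}\label{eq:sparse}
|S\cap\cN|\le(3L^{34})^d\big(L^2+e^{-L^{1/9}}|S|\big).
\end{equation}
A component of $\cN\cap\Lambda_s$ that is within distance $L^{34}$ of exactly $k$ bad tiles is covered by $k$ cubes of side $3L^{34}$. The same bound then forces $k\le2L^2$. So the component has $\ell^\infty$-diameter at most $6L^{36}\le m$, and lies in a block.

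\begin{proof}[Proof of Proposition~\ref{prop:env}(ii) and (iii)]
The expected number of pairs violating (ii) is at most $L^Cs^{-d/10}$.

For (iii), note that a cell contains $\lfloor h/2m\rfloor^d$ disjoint blocks. By independence, each block $B$ satisfies
\begin{equation}\label{eq:block}
\P(\la(B)>\ka_s(L))\le CL(m/s)^d .
\end{equation}
At most $C|\Lambda_s|m^{-d}(m/h)$ blocks meet $\Lambda_s$ without lying in a cell. So with probability at least $1-CL^{-4}$ they all have $\la(B)\le\ka_s(L)$. We assume this, the conclusions above about $\cN$, and that $\xi\le e^{L^2}$ on $\Lambda_s$. The last condition fails with probability at most $e^{-cL^2}$.

Let $\phi$ be a unit principal eigenfunction of $D$. We may suppose that $\la=\la(D)\ge\ka_s(L)$. Let $D_0$ be the part of $D$ outside the bad tiles. For $x\in D_0$,
\[ \phi(x)=\sum_{y\in D_0,\ y'\in D\setminus D_0,\ y\sim y'}g^\la_{D_0}(x,y)\phi(y') . \]
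Since $\chi L^{34}\gg L^{33}$, the bound~\eqref{eq:CT} gives $\|\phi\1_{\cN^c}\|_2\le\delta$. As $(\la-H)\phi=0$ on $D$,
\[ \ip{\phi\1_\cN}{(\la-H)\phi\1_\cN}=\ip{\phi\1_{\cN^c}}{(\la-H)\phi\1_{\cN^c}}\le(e^{L^2}+4d)\delta^2 . \]
Hence some component of $D\cap\cN$ has eigenvalue at least $\la-\delta$, and so does a block containing it. That block either lies in a cell of rank at least $u$ or lies in no cell. In both cases its eigenvalue is at most $\ka_s(u)$.
\end{proof}

\subsection{Large eigenvalues are not tied}\label{ssn:ties}

Since $\xi(0)$ may have atoms, we use an antichain argument, following the use of Sperner's lemma in~\cite{BK05,AGKW09}. We need a bound relative to the tail probability. Ding and Xu~\cite{DX20} separated eigenvalues for random obstacles by a related local modification.

\begin{lem}\label{le:sperner}
For a block $B$ and a closed interval $J$ of length at most $10\delta$,
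\[ \P(\la(B)\in J)\le CL^{1-8d}\,\P(\la(B)\ge\min J)+e^{-cL^2}. \]
\end{lem}

We first show how this lemma gives the gap.

\begin{proof}[Proof of Proposition~\ref{prop:env}(i)]
Suppose that $J=[\ka_s(u'),\ka_s(u)]$ has length at most $10\delta$. In Lemma~\ref{le:sperner}, split the probability on the right according to whether $\la(B)\in J$ or $\la(B)>\ka_s(u)$. By~\eqref{eq:block} we get $\P(\la(B)\in J)\le CL^{2-8d}(m/s)^d$. Therefore
\[ (u'-u)(h/s)^d\le\P(Y_Q\in J)\le(h/m)^d\,\P(\la(B)\in J)\le CL^{2-8d}(h/s)^d, \]
so that $u'-u<L^{-3d}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:sperner}]
Cover $B$ by at most $CL^{7d}$ cubes $S\subset B$ of side $\lceil L^{30}\rceil$. Let $A_S$ be the event that $\la(B)\in J$, that $\xi\le e^{L^2}$ on $B$, and that the positive unit eigenfunction $\phi$ of $B$ attains its maximum in $S$. On $A_S$, inequality~\eqref{eq:harnack} gives $\phi\ge\exp(-CL^{32})$ on $S$.

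Generate each $\xi(z)$ by drawing two independent copies and choosing the larger or the smaller by a fair coin. Except with probability $\exp(-cL^{30})$, the two copies differ by at least $c$ at $n\ge cL^{30d}$ sites of $S$. Condition on everything but the coins at these sites, and identify an outcome with the set of sites where the larger value is chosen.

Starting from an outcome in $A_S$, adding a site $z$ raises $\la(B)$ by at least $c\phi(z)^2>10\delta$. Thus $A_S$ is an antichain. Let $\omega_0\subset\dots\subset\omega_n$ be a uniformly random maximal chain, and let $X$ be an independent binomial$(n,\frac12)$ variable. Then $\omega_X$ is a uniform outcome.

We have $P(X>n/2+L\sqrt n)\le e^{-2L^2}$. For $i\le n/2+2L\sqrt n$, the ratio $P(X=i+1)/P(X=i)$ is at least $1-CL/\sqrt n$. It follows that $P(X=k)\le CLn^{-1/2}P(X\ge k)$ for $k\le n/2+L\sqrt n$. Hence the conditional probability of $A_S$ is at most
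\[ e^{-2L^2}+CLn^{-1/2}\sum_kP(\omega_k\in A_S,\ X\ge k). \]
The events in the sum are disjoint, and each implies that $\la(B)\ge\min J$ for the outcome $\omega_X$. Now average over the conditioning and sum over $S$.
\end{proof}

\subsection{Decay of the Green function}\label{ssn:decay}

Admissible energies may lie below the largest values of $\xi$, so Theorem~\ref{thm:zerner} does not apply directly. We use~\eqref{eq:saw} to pass to a non-negative potential. Under (B) we then need the following continuity property.

\begin{lem}\label{le:cont}
Assume (B), and let $V_\eps=(\xi^*-\eps-\xi)_+$. For small $\eps>0$, we have $\alpha_{V_\eps}(x)\ge\|x\|-C\eps|x|$ for all $x$.
\end{lem}

We postpone its proof to the end of this section.

\begin{proof}[Proof of Propositions~\ref{prop:env}(iv) and~\ref{prop:sharp}]
Let $(D,\ka)$ be admissible. Put $V=((\ka\vee b)-\xi)_+$, and let $\hat g_{D'}$ be the inverse of $-\Delta+V$ on $D'$. For $z\in D'\subset D$ we have $g^\ka_{D'}(z,z)\le1/\delta$ and $\hat g_{D'}(z,z)\ge(2d+V(z))^{-1}\ge\delta$. So the ratio of the two is at most $\delta^{-2}$.

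If $z\notin\cN$ we can do better. The set $D''=D'\cap B(z,L^{34})$ meets no bad tile, so the resolvent identity and~\eqref{eq:CT} give $g^\ka_{D'}(z,z)\le g^\ka_{D''}(z,z)+\delta^2$. On $D''$ we have $\ka-H=-\Delta+V-(b-\ka)_+$, and $-\Delta+V\ge\chi$ by~\eqref{eq:good}. Since $(b-\ka)_+=o(\chi)$ by~\eqref{eq:kb},
\[ g^\ka_{D'}(z,z)\le(1+o(1))\hat g_{D''}(z,z)+\delta^2\le(1+o(1))\hat g_{D'}(z,z). \]
Insert these bounds in~\eqref{eq:saw} and apply~\eqref{eq:sparse} to each path. We obtain
\begin{equation}\label{eq:compare}
g^\ka_D(x,y)\le\exp(L^{70d})\sum_{n>|x-y|}e^{\eps_sn}\,\hat w_n,
\end{equation}
where $\eps_s\to0$ is deterministic. Here $\hat w_n$ is the contribution to $\hat g_{\Lambda_s}(x,y)$ of the walks whose loop erasure has $n$ sites.

Let $p(\gamma)$ be the total weight, for the zero potential, of the walks in $\Lambda_s$ with loop erasure $\gamma$. These numbers are deterministic. Their sum over all $\gamma$, with arbitrary endpoints, is the sum of the expected exit times from $\Lambda_s$, and so is at most $s^C$. Keeping the potential at just one visit to each site of $\gamma$, we get
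\begin{equation}\label{eq:wn}
\hat w_n\le\sum_{\gamma\text{ with $n$ sites}}p(\gamma)\prod_{z\in\gamma}\Big(1+\frac{V(z)}{2d}\Big)^{-1}.
\end{equation}

Under (U), mark the sites with $\xi>\ka_s(L)/2$. Their density tends to zero by~\eqref{eq:kb}. By Lemma~\ref{le:animal}, with probability at least $1-1/s$, every path with $n$ sites in $\Lambda_s$ contains at most $L^2+o(1)n$ marked sites. At the other sites $V\ge\ka/2$. Hence
\[ g^\ka_D(x,y)\le\exp(L^{71d})\,\ka^{-(1-o(1))|x-y|}. \]
Together with~\eqref{eq:beta} and the definition of $r$, this proves both propositions.

Under (B), we have $V\ge c_1$ at low sites. Replace $V$ by $c_1\1_{\text{low}}$ in~\eqref{eq:wn}. The product then has mean $e^{-c_2n}$ for some $c_2>0$. Apply Markov's inequality to the sum over $n$ of the resulting bounds multiplied by $e^{c_2n}$. With probability at least $1-1/s$, we get $\hat w_n\le s^Ce^{-c_2n}$ for all $n,x,y,\ka$. Since $\ka\le\xi^*$, this proves Proposition~\ref{prop:env}(iv).

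Finally, split the sum in~\eqref{eq:compare} at $n=K's$. For fixed $\eps>0$ and large $s$ we have $V\ge V_\eps$, and so $\hat g_{\Lambda_s}(x,y)\le s^Ce_{V_\eps}(x,y)$. Therefore
\[ g^\ka_D(x,y)\le e^{o(s)}\big(e_{V_\eps}(x,y)+e^{-c_2K's/2}\big). \]
Proposition~\ref{prop:sharp} follows from~\eqref{eq:shape} and Lemma~\ref{le:cont}, on taking $K'$ large and $\eps$ small.
\end{proof}

Lemma~\ref{le:cont} is proved by bounding crossing times through lattice animals, an idea from~\cite{Szn95,Zer98}. For $d\ge3$ a general continuity theorem is in~\cite{Le17}.

\begin{proof}[Proof of Lemma~\ref{le:cont}]
Take $\eps<c_1$, so that $V_\eps\ge c_1$ at low sites. Fix $x\in\Z^d\setminus\{0\}$ and put $y=nx$. Let $\hat P$ be the law of the walk from $0$ to $y$ weighted as in $e_{V_\eps}(0,y)$, and let $\cR$ be its range before $\tau_y$. Jensen's inequality gives
\[ \log e_{V_0}(0,y)\ge\log e_{V_\eps}(0,y)-\eps\hat E[\tau_y]. \]
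So it suffices to show that $\hat E[\tau_y]\le C|y|$ with probability tending to one, with $C$ independent of $\eps$.

Given that $z\in\cR$, the expected time spent at $z$ is the diagonal Green function at $z$ of $-\Delta+V_\eps$, killed at $y$. This is an effective resistance to the cemetery state. It is therefore at most $\rho(z)+1/c_1$, where $\rho(z)$ is the distance to the nearest low site.

We claim that, almost surely, $\sum_{z\in S}\rho(z)\le C|S|$ for all large connected sets $S\ni0$. For each dyadic $j\ge j_0$, mark the cubes of side $j$ without a low site. Apply Lemma~\ref{le:animal} with $k=k_0+j$, and let $k_0\to\infty$. Almost surely there is $k_0$ such that, for all $j$ and $S$, the set $S$ meets at most $k_0+j+e^{-cj^d}|S|$ marked cubes of side $j$. By Borel--Cantelli, a large $S$ meets none with $j\ge\log^2|S|$. The claim follows because $\rho(z)\le dj_0+\sum_j2dj\,\1\{\text{the $j$-cube of $z$ is marked}\}$.

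Thus $\hat E[\tau_y]\le C\hat E|\cR|$ for large $n$. By Jensen's inequality again,
\[ c_2\hat E|\cR|\le-\log e_{V_\eps}(0,y)+\log E_0\Big[e^{c_2|\cR|}\prod_{z\in\cR}\Big(1+\frac{c_1\1_{\text{low}}(z)}{2d}\Big)^{-1};\tau_y<\infty\Big]. \]
The first term is at most $C|y|$. The last expectation has mean at most $1$ over the environment, and Markov's inequality finishes the proof.
\end{proof}

\section{Proof of the scaling limit}\label{sec:scaling}

Consider the cells at scale $s=r$. The point process $\Pi_T=\sum_Q\delta_{(z_Q/r,\,u_Q)}$ converges in law to $\Pi$, for the vague topology on $\R^d\times[0,\infty)$. We couple the environment with $\Pi$, in a way that depends on $T$ but not on $N$, so that this convergence holds in probability. Let $z(\theta)$ be the corner of the cell whose atom in $\Pi_T$ is closest to the atom of $\Pi$ at $w(\theta)$. Then $z(\theta)/r\to w(\theta)$ in probability. Put $\ell=(\log r)^{101d^2}$.

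All three theorems rest on the following statement.

\begin{prop}\label{prop:main}
Fix $\theta>0$. With probability tending to one,
\[ \|\mu_{T^\theta}-\pi_B\|_1\le e^{-c\ell}\quad\text{for every ball $B$ with }B(z(\theta),\ell)\subset B\subset B(z(\theta),\sqrt r). \]
Moreover, the largest distance reached by time $T^\theta$, divided by $r$, is tight.
\end{prop}

We first prove Lemma~\ref{le:limit} in Section~\ref{ssn:limit}. Section~\ref{ssn:rayleigh} contains estimates for the particle system in a fixed environment. In Section~\ref{ssn:confine} we show that the population stays near the origin until it has found one of the best cells. In Section~\ref{ssn:follow} we follow it from there.

\subsection{The nearest-fitter walk is well defined}\label{ssn:limit}

\begin{proof}[Proof of Lemma~\ref{le:limit}]
Consider sequences of $n$ atoms that start in $\cB_K$, have decreasing ranks below $M$, and have successive distances at most $\rho$. Their expected number is at most
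\begin{equation}\label{eq:factorial}
CK^dM\,(CM\rho^d)^{n-1}/n! .
\end{equation}
This tends to zero, so no line has bounded steps.

The map $(x,u)\mapsto(2x,2^{-d}u)$ preserves the law of $\Pi$ and is mixing. For the second claim it therefore suffices to show that $\P(\cC_1)>0$. The following two statements fail with probabilities that are summable in $k$:
\begin{itemize}
\item every point of $\cB_2$ is within $k^22^{-k}$ of an atom of rank at most $2^{dk}$;
\item there is no sequence as in~\eqref{eq:factorial} with $K=2$, $M=2^{d(k+1)}$, $\rho=k^22^{-k}$ and $n=k^{2d+1}$.
\end{itemize}
Suppose they hold for all $k\ge k_0$. Until a line leaves $\cB_2$, its steps from atoms with rank in $(2^{dk},2^{d(k+1)}]$ have total length at most $k^{2d+3}2^{-k}$. So for large $k_0$ and $M=2^{dk_0}$, with positive probability every line from $\cB_1$ reaches an atom of rank at most $M$ without leaving $\cB_2$.

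This property survives the deletion of all atoms in $(\cB_7\setminus\cB_2)\times(0,M]$. Hence with positive probability it holds and that region is empty. In this case every atom of $\cB_2\times(0,M]$, other than the fittest, has its parent in $\cB_2$. Thus $\cC_1$ occurs.
\end{proof}

\subsection{The Rayleigh quotient}\label{ssn:rayleigh}

Put
\[ G=\exp\big((\log N)^{1/4}\big),\qquad\iota=1/G,\qquad\vartheta=G^7/N,\qquad\Lambda=B(0,r^2). \]
We have $G=N^{o(1)}$, and~\eqref{eq:regime} gives
\begin{equation}\label{eq:G}
\exp\big((\log r)^{110d^2}\big)\le G,\qquad N=T^{o(1)},\qquad\log T=o(G).
\end{equation}
In particular $|\Lambda|\le G$, and $\iota\le\delta/10$ at every large scale $s\le r$. With probability tending to one, $4d+\xi\le G$ on $\Lambda$ and its neighbours. We assume this from now on.

Define
\[ v_t=n_t/\|n_t\|_2,\qquad R_t=\ip{v_t}{Hv_t}. \]
Let $\zeta$ be the first time $t$ at which a particle is outside $\Lambda$, or $t=e^G$, or $R_t<R_{t'}-\iota$ for some $t'<t$. In the third case we say that $R$ \emph{drops} at $\zeta$. We write $(\cF_t)$ for the natural filtration.

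For $0\le\ka\le G-2d$, call $\psi:\Z^d\to[0,1]$ a \emph{$\ka$-seed} if $H\psi\ge\ka\psi$ everywhere and $\psi(y)\le G\psi(x)$ whenever $x\sim y$. The supremum $\psi_\ka$ of all $\ka$-seeds is again a $\ka$-seed, and it is non-increasing in $\ka$. Put
\[ \tau(\ka)=\zeta\wedge\inf\{t:\ip{v_t}{\psi_\ka}\ge\vartheta\}. \]
This stopping time is non-decreasing in $\ka$. One can think of it as the time when a colony with growth rate $\ka$ is founded, which may be long before that colony takes over.

Seeds are built as follows. Let $\la(D)\ge\ka$, and let $\phi\ge0$ be a principal eigenfunction of $D$ with maximum $1$. Then $\psi(x)=\max_{y\in D}\phi(y)(2d+\ka)^{-|x-y|}$ is a $\ka$-seed. Indeed, if the maximum is attained at $y=x$, then $H\psi(x)\ge H\phi(x)\ge\ka\psi(x)$. Otherwise some neighbour $x'$ of $x$ has $\psi(x')\ge(2d+\ka)\psi(x)$, which also suffices. Under (B) we may replace $(2d+\ka)^{-|x-y|}$ by $e_{\xi^*-\xi}(x,y)$, which solves $Hf=\xi^*f$ away from $y$. Thus, if $\la(D)\ge\ka$, then $\psi_\ka=1$ somewhere in $D$, and
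\begin{equation}\label{eq:seed}
\psi_\ka(x)\ge\min_{y\in D}(2d+\ka)^{-|x-y|},\qquad\text{and under (B),}\quad\psi_\ka(x)\ge\min_{y\in D}e_{\xi^*-\xi}(x,y).
\end{equation}

The next proposition contains everything we need about the dynamics.

\begin{prop}\label{prop:dyn}
Let $N$ be large and $0\le\ka\le G/2$. Put $\tau=\tau(\ka)$ and
\[ A_t=\int_\tau^t(\ka-3\iota-R_{t'})_+\,dt'. \]
\begin{enumerate}[label=(\roman*)]
\item The $P^\xi$-probability that $R$ drops at $\zeta$ is at most $\iota$.
\item For every stopping time $\sigma\le\tau$,
$\ E^\xi\big[\int_\sigma^\tau\ip{v_t}{\psi_{\ka+3\iota}}\,dt\,\big|\,\cF_\sigma\big]\le2G^8/N$.
\item $P^\xi(A_\zeta>\log N\mid\cF_\tau)\le\iota$.
\item Let $D\subset\Lambda$ and $F\subset\Z^d$ be disjoint $\cF_\tau$-measurable sets with $\la(D)<\ka-4\iota$. Let $f$ solve $Hf=(\ka-4\iota)f$ on $D$, with $f=1$ on $F$ and $f=0$ elsewhere. Put $\tilde f(x)=\1\{x\notin D\cup F\}\sum_{y\sim x}f(y)$. Let $\sigma_F$ be the first time from $\tau$ onwards at which $F$ is occupied. Then for every stopping time $\sigma\in[\tau,\zeta]$,
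\[ E^\xi\big[e^{-A_{\sigma_F}};\sigma_F\le\sigma\,\big|\,\cF_\tau\big]\le N\ip{v_\tau}{f}+2N\,E^\xi\Big[\int_\tau^{\sigma\wedge\sigma_F}e^{-A_t}\ip{v_t}{\tilde f}\,dt\,\Big|\,\cF_\tau\Big]. \]
\end{enumerate}
\end{prop}

The proof uses the following lemma, in which $\cL$ is the generator of the particle system. The errors are relative to the size of the test function, so the lemma remains useful at sites that hold a single particle.

\begin{lem}\label{le:gen}
Let the configuration $n$ be supported in $\Lambda$. Let $f,\tilde f\ge0$, $|\ka|\le G$ and $X=\ip vf$.
\begin{enumerate}[label=(\alph*)]
\item If $Hf\ge\ka f$ on the support of $n$, then $\cL X\ge(\ka-R-\iota)X$.
\item If $Hf\le\ka f+\tilde f$ there, then $\cL X\le(\ka-R+\iota)X+2\ip v{\tilde f}$.
\item If $f$ is a seed, the jumps of $X$ are at most $CG^2/N$, and their squares weighted by their rates sum to at most $CG^4X/N$.
\item The jumps of $R$ are at most $CG^2/N$, and $\cL R=2\|(H-R)v\|_2^2+O(G^4/N)$.
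\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:dyn}]
(i) Before $\zeta$ we have $|R|\le G$. Cover $[-G,G]$ by at most $5G^2$ consecutive intervals of length $\iota/2$. The operator $H$ on $\Lambda$ has at most $G$ eigenvalues. So each of these intervals contains an interval $J$ of length $G^{-3}$ at distance at least $G^{-3}$ from all eigenvalues.

While $R\in J$, Lemma~\ref{le:gen}(d) gives $\cL R\ge G^{-6}$. The total jump rate is at most $NG$, so
\[ \cL e^{-\sqrt NR}\le e^{-\sqrt NR}\big(-\sqrt NG^{-6}+CG^5\big)\le0 . \]
From the middle third of $J$, the probability of leaving $J$ downwards is therefore at most $\exp(-\sqrt NG^{-3}/3)$. In order to drop, $R$ must jump into the middle third of some $J$ and then leave $J$ downwards. The expected number of jumps up to $\zeta$ is at most $NGe^G$, and (i) follows.

(ii) Let $D=\{x\in\Lambda:\psi_\ka(x)<1\}$. By the construction of seeds, $\la(D)<\ka$. For $t<\tau$ we have $\|v_t\1_{D^c}\|_2\le\ip{v_t}{\psi_\ka}<\vartheta$, and so $R_t\le\ka+3G\vartheta\le\ka+\iota$. By Lemma~\ref{le:gen}(a), $X=\ip v{\psi_{\ka+3\iota}}$ satisfies $\cL X\ge\iota X$ before $\tau$. Also $X<\vartheta$ before $\tau$, so $X_\tau\le2\vartheta$ on $\{\sigma<\tau\}$ by Lemma~\ref{le:gen}(c). Dynkin's formula gives the bound $2\vartheta/\iota=2G^8/N$.

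(iii) We may assume $\tau<\zeta$. Let $X=\ip v{\psi_\ka}$, so that $X_\tau\ge\vartheta$. While $X\ge\vartheta/G=G^6/N$, parts (a) and (c) of Lemma~\ref{le:gen} give
\[ \cL\frac1X\le-\frac{\ka-R-\iota}X+\frac{CG^4}{NX^2}\le-\frac{\ka-R-2\iota}{X}. \]
Stop at $\zeta$, or when $R\ge\ka-2\iota$, or when $X<\vartheta/G$. Up to that time
\[ X_t^{-1}\exp\Big(\int_\tau^t(\ka-2\iota-R_{t'})\,dt'\Big) \]
is a supermartingale. With probability at least $1-\iota$ it stays below $G/\vartheta$. The integrand is positive, so in that case we do not stop for the third reason. Since $X\le G$, the integral is at most $\log(G^2/\vartheta)\le\log N$. Once $R$ has reached $\ka-2\iota$, it is at least $\ka-3\iota$ until $\zeta$, and $A$ no longer grows.

(iv) By Lemma~\ref{le:gen}(b), the process $e^{-A_t}\ip{v_t}f-2\int_\tau^te^{-A_{t'}}\ip{v_{t'}}{\tilde f}\,dt'$ is a supermartingale up to $\sigma\wedge\sigma_F$. At time $\sigma_F$ we have $\ip vf\ge1/N$.
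\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:gen}]
The configuration changes by $e=\1_{\{y\}}-\1_{\{x\}}$ at rate
\[ q(x,y)=n(x)\1\{x\sim y\}+\xi(y)n(y)n(x)/N. \]
With $\bar\xi=\ip\xi n/N$, summing over $x$ and $y$ gives
\[ \sum q\le NG,\qquad\sum q\,e=(H-\bar\xi)n,\qquad\sum q\,(f(x)+f(y))=\ip n{(H+4d+\bar\xi)f}. \]
Also $N/G\le\|n\|_2\le N$. By Taylor expansion of $1/\|n+e\|_2$, the jump of $X$ is
\begin{equation}\label{eq:jump}
\frac{\ip ef}{\|n\|_2}-X\frac{\ip ne}{\|n\|_2^2}+O\Big(\frac{f(x)+f(y)+X}{\|n\|_2^2}\Big).
\end{equation}
When we sum against $q$, the terms with $\bar\xi$ in the main part cancel. Writing $Z=\ip v{(H-R)f}$, we get
\[ |\cL X-Z|\le\frac{CG^3}N\,(|Z|+X). \]
The maps $Z\mapsto Z\pm CG^3|Z|/N$ are increasing, and $|\ka-R|\le2G$. This gives (a) and (b).

For a seed we have $f\le1$, $X\le G$ and $Hf\le CGf$ on $\Lambda$. By~\eqref{eq:jump}, each jump is at most $CG^2/N$, and the absolute jumps weighted by their rates sum to at most $CG^2X$. This gives (c).

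As a function of $n$, the quotient $R$ has gradient $2(H-R)n/\|n\|_2^2$ and Hessian of norm at most $CG/\|n\|_2^2$. Since $(H-R)v$ is orthogonal to $v$, the product of the gradient with $(H-\bar\xi)n$ is $2\|(H-R)v\|_2^2$. This gives (d).
\end{proof}

\subsection{The population does not escape early}\label{ssn:confine}

Let $\varrho(\ka)$ be the largest value of $|x|$ over the sites visited up to time $\tau(\ka)$.

\begin{prop}\label{prop:confine}
For every $\eps>0$, $\ \displaystyle\lim_{M\to\infty}\limsup_{T\to\infty}\P\big(\varrho(\ka_r(M))>\eps r\big)=0$.
\end{prop}

To link different scales, let $\bar\ka(s)$ be a median of $\la(B(0,s))$. If $u^+$ is a large constant, then with probability above $1/2$ the ball $B(0,s)$ contains a cell of rank at most $u^+$. If $u^-$ is a small constant, then with probability above $3/4$ all cells meeting $B(0,2s)$ have rank at least $2u^-$. By Proposition~\ref{prop:env}(i) and (iii), for large $s$,
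\begin{equation}\label{eq:median}
\ka_s(u^+)\le\bar\ka(s),\qquad\bar\ka(2s)\le\ka_s(u^-).
\end{equation}
The following lemma handles one scale.

\begin{lem}\label{le:onescale}
There is $K_0$ such that the following holds for large $T$. Let $(\log N)^{1/2}\le s\le r$, and let $K$ be an integer with $K_0\le K\le\log s$ and $\log N\le4Ks\beta(s)$. Then for $\rho\le K^{3d+5}s/2$,
\[ \P\big(\varrho(\bar\ka(s))\le\rho,\ \varrho(\bar\ka(2s))>\rho+K^{3d+4}s\big)\le CK^{-2}. \]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:confine}]
Fix a large integer $K$, and then $\eps'\in(0,1)$ with $K^{3d+5}\eps'\le\eps$. Put $s_j=2^{-j}\eps'r$ and $K_j=\min(K+j,\lfloor\log s_j\rfloor)$. Let $j_0$ be the first $j\ge0$ with $4K_js_j\beta(s_j)\le\log N$. Since $r\beta(r)\gg\log N$ and $\beta(s)\le C\log s$, we have $j_0\ge1$ and $s_{j_0}\ge(\log N)^{1/2}$.

First take $s=s_{j_0}$. Except with probability $\exp(-cK_{j_0})$, there is a cell of rank at most $u^-$ within distance $K_{j_0}s$ of the origin. Then~\eqref{eq:seed} and~\eqref{eq:beta} give
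\[ \psi_{\ka_s(u^-)}(0)\ge e^{-3K_{j_0}s\beta(s)}\ge N^{-3/4}\ge\vartheta . \]
So $\tau(\bar\ka(s_{j_0-1}))=0$ by~\eqref{eq:median}.

Now apply Lemma~\ref{le:onescale} with $(s_j,K_j)$ for $j=j_0-1,\dots,0$. Its hypothesis on $\rho$ holds at each stage, because
\[ \sum_{j\le i<j_0}K_i^{3d+4}s_i\le CK_j^{3d+4}s_j\le K_j^{3d+5}s_j/2 . \]
Hence $\varrho(\bar\ka(2\eps'r))\le\eps r$, except with probability at most $C\sum_{j\le j_0}K_j^{-2}+o(1)\le C/K+o(1)$. Finally, as in~\eqref{eq:median}, we have $\ka_r(M)\le\bar\ka(2\eps'r)$ once $M\ge C\eps'^{-d}$.
\end{proof}

To prove the lemma we raise the energy in small increments. During each increment, the cells with about the current energy are too rare to carry the population far. Cells with a higher energy are more common, but they hold few particles until the increment ends.

\begin{proof}[Proof of Lemma~\ref{le:onescale}]
Put $u_i=u^+-iK^{-3d}$, $\ka_i=\ka_s(u_i)$ and $\tau_i=\tau(\ka_i)$. We consider the at most $CK^{3d}$ indices $i\ge0$ with $u_i>u^-$. By~\eqref{eq:median}, it suffices to show that the radius of the visited set grows by at most $3K^3s$ in each interval $[\tau_i,\tau_{i+1}]$.

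Given $i$, call a cell \emph{critical} if its rank lies in $(u_{i+2},u_{i-1}]$, and \emph{high} if its rank is at most $u_{i+2}$. Let $B^*=B(0,K^{3d+5}s)$. We assume the conclusions of Proposition~\ref{prop:env}, together with the following.
\begin{enumerate}[label=(E\arabic*)]
\item Every site of $B^*$ is within distance $Ks$ of a cell of rank at most $u^-/2$.
\item For no $i$ is there a sequence of $K$ distinct critical cells, the first meeting $B^*$, with successive distances at most $K^2s$.
\end{enumerate}
These fail with probabilities at most $K^Ce^{-cK}$ and $K^C(CK^{-d})^{K-1}$ respectively. So the excluded environments have probability at most $CK^{-2}$.

Fix $i$, suppose the earlier intervals behaved as claimed, and condition on $\cF_{\tau_i}$. Start with the set of occupied sites, and repeatedly add every critical cell within distance $K^2s$ of the current set. Call the result $S$, and let $U=\{x:\dist(x,S)\le K^2s\}$. By (E2), $U$ is within distance $3K^3s$ of the occupied sites, and $U\subset B^*$. We will show that a particle leaves $U$ by time $\tau_{i+1}$ with probability at most $2\iota$. Summing over $i$ then proves the lemma.

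We apply Proposition~\ref{prop:dyn}(iv) with $\ka=\ka_i$ and $\sigma=\tau_{i+1}\wedge\sigma_{U^c}$. We take $D$ to be $U$ with the critical and high cells removed. By Proposition~\ref{prop:env}(i) and (iii), the pair $(D,\ka_i-4\iota)$ is admissible. The target $F$ will be either $U^c$ or one of the non-empty intersections of a high cell with $U$. We denote these intersections by $Q$. Put
\[ p_F=E^\xi[e^{-A_{\sigma_F}};\sigma_F\le\sigma\mid\cF_{\tau_i}]. \]
By Proposition~\ref{prop:env}(iv) and~\eqref{eq:G}, both $f(x)$ and $\tilde f(x)$ are at most $G\Theta^{-\dist(x,F)}$, where $\Theta=e^{c\beta(s)}$. Inside $U$, the function $\tilde f$ is supported on $S$ and on the sets $Q\ne F$.

We use Proposition~\ref{prop:dyn}(ii) twice, with $\ka=\ka_{i+1}$, noting that $\ka_{i+1}+3\iota\le\ka_{i+2}$. First, (E1) and~\eqref{eq:seed} give $\psi_{\ka_{i+2}}\ge e^{-3Ks\beta(s)}$ on $U$. Since $\|v_t\|_1\ge1$, the expectation of $\sigma-\tau_i$ is at most $e^{3Ks\beta(s)}$. Second, $\psi_{\ka_{i+2}}\ge1/G$ on each $Q$. As $Q$ is empty on $[\tau_i,\sigma_Q)$ and $A$ is non-decreasing, conditioning at $\sigma_Q$ gives
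\[ E^\xi\Big[\int_{\tau_i}^\sigma e^{-A_t}\ip{v_t}{\1_Q}\,dt\,\Big|\,\cF_{\tau_i}\Big]\le\frac{2G^9}N\,p_Q . \]
The factor $1/N$ here cancels the factor $N$ in Proposition~\ref{prop:dyn}(iv). Using $\|v_t\|_1\le G$ and $\log N\le4Ks\beta(s)$, we arrive at
\begin{equation}\label{eq:relay}
p_F\le W\,\Theta^{-\dist(F,S)}+4G^{10}\sum_{Q\ne F}\Theta^{-\dist(F,Q)}p_Q,\qquad W=e^{CKs\beta(s)} .
\end{equation}

Let $p^*=\max_Qp_Q\Theta^{\dist(Q,S)/2}$, where an empty maximum is zero. We have $\dist(F,S)\le\dist(F,Q)+dh+\dist(Q,S)$ and $\Theta^{dh}\le G$. There are at most $G$ sets $Q$. So~\eqref{eq:relay} implies
\[ p_F\,\Theta^{\dist(F,S)/2}\le W+4G^{12}p^*\max_{Q\ne F}\Theta^{-\dist(F,Q)/2}. \]
Distinct sets $Q$ are at distance at least $s^{9/10}\ge(\log N)^{9/20}$, which is much larger than $\log G$. Hence $p^*\le W+p^*/2$, that is, $p^*\le2W$. Taking $F=U^c$ now gives $p_{U^c}\le9G^{12}W\Theta^{-K^2s/2}$. By Proposition~\ref{prop:dyn}(iii), the probability of leaving $U$ by time $\tau_{i+1}$ is at most
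\[ \iota+Np_{U^c}\le\iota+\exp\big((CK-cK^2)s\beta(s)\big)\le2\iota, \]
provided $K_0$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scaling}}\label{ssn:follow}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{Step 1: a finite set of peaks.}
Fix $\eps>0$. By Lemma~\ref{le:limit} there is $\rho_0>0$ such that, with probability at least $1-\eps$, the event $\cC_\rho$ occurs for some dyadic $\rho\in[\rho_0,\theta/5]$. By Proposition~\ref{prop:confine} we can choose $M$ so that, for large $T$ and with probability at least $1-\eps$, no particle leaves $\cB_{\rho_0r/2}$ up to time $\tau(\ka_r(M))$ and $\Pi$ has an atom in $\cB_{\rho_0}\times(0,M)$.

Follow the lines of all atoms in $\cB_\rho\times(0,M]$ as far as $w(\theta)$. List the atoms met as $x_1,\dots,x_k$, in order of decreasing rank, and let $d_j$ be the step of $x_j$. Then $x_k=w(\theta)$. For $j<k$, the parent of $x_j$ is some $x_i$ with $i>j$.

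Ties have probability zero. We can therefore choose constants $K$ and $\eta$, with $0<10\eta<\rho_0\wedge1$, such that the following hold outside a further event of probability $\eps$.
\begin{enumerate}[label=(P\arabic*)]
\item We have $k\le K$, and all $x_j$ lie in $\cB_{K-\theta-1}$.
\item The atoms in $\cB_{K+1}\times(0,M+1]$ are more than $5\eta$ apart. Their ranks differ by more than $2\eta$ from each other, from $0$ and from $M$.
\item We have $d_k>\theta+5\eta$. For $j<k$ we have $d_j<\theta-5\eta$, and every atom fitter than $x_j$, other than its parent, is at distance more than $d_j+5\eta$ from $x_j$.
\end{enumerate}
With probability tending to one, the atoms in (P2) correspond to cells at scale $r$, with positions and ranks that agree up to $o(1)$. Let $Q_j$ be the cell corresponding to $x_j$, with corner $z_j$ and rank $u_j$. Then $z_k=z(\theta)$. Put $Q_0=\emptyset$, $u_0=M$ and $d_0=0$. We also assume the conclusions of Propositions~\ref{prop:env} and~\ref{prop:sharp} and, under (B), of~\eqref{eq:shape}, with errors that tend to zero.

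For $j\ge1$ let $\la_j=\la(B(z_j,\ell))$. By Proposition~\ref{prop:env}(ii) and (iii),
\[ \ka_r(u_j)\le\la_j\le\ka_r(u_j)+\delta . \]
Put $\ka_0=\ka_r(M)$, $\ka_j=\la_j-3\iota$ for $j\ge1$, and $\tau_j=\tau(\ka_j)$. By Proposition~\ref{prop:env}(i), $\tau_0\le\dots\le\tau_k$. Finally, put $\tau_{k+1}=\zeta\wedge(\tau_k+T^\theta)$.

Let $x\in\cB_{Kr}$ and $1\le i\le k$. From~\eqref{eq:seed}, with~\eqref{eq:beta} under (U) and~\eqref{eq:shape} under (B), we get $\psi_{\la_i}(x)\ge T^{-\|x-z_i\|/r-o(1)}$. An occupied site has $v_t(x)\ge1/N$. So Proposition~\ref{prop:dyn}(ii) gives
\begin{equation}\label{eq:occupation}
E^\xi\int_0^{\tau_i}\1\{n_t(x)>0\}\,dt\le T^{\|x-z_i\|/r+o(1)} .
\end{equation}
In particular, let $j<k$. Before $\tau_{j+1}$, each $Q_i$ with $i>j$ is occupied for an expected time at most $T^{o(1)}$. Taking $x_i$ to be the parent of $x_j$, we see that $Q_j$ is occupied for an expected time at most $T^{d_j+o(1)}$.

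\emph{Step 2: no other fitter peak is approached.}
For $0\le j\le k$, take the union of $\Z^d\setminus\cB_{Kr}$ and all cells of rank less than $u_j$ other than $Q_1,\dots,Q_k$. Let $F_j$ be the set of sites within $\|\cdot\|$-distance $2^{-j}\eta r$ of this union. We claim that, outside an event of probability $o(1)$,
\begin{equation}\label{eq:avoid}
F_j\text{ is unoccupied throughout }[\tau_j,\tau_{j+1}],\qquad0\le j\le k .
\end{equation}

We argue by induction on $j$. At time $\tau_j$, all particles are at $\|\cdot\|$-distance at least $2^{-j}\eta r$ from $F_j$. For $j\ge1$ this follows from the induction hypothesis. For $j=0$ it holds because the particles lie in $\cB_{\rho_0r/2}$ and all atoms of $\cB_{\rho_0}\times(0,M]$ are on our list.

Apply Proposition~\ref{prop:dyn}(iv) with $\ka=\ka_j$, $\sigma=\tau_{j+1}$, $F=F_j$ and
\[ D=D_j:=\Z^d\setminus(F_j\cup Q_j\cup\dots\cup Q_k). \]
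All cells meeting $D_j$ have rank at least $u_j+\eta$, so $(D_j,\ka_j-4\iota)$ is admissible. By Proposition~\ref{prop:sharp}, $f$ and $\tilde f$ are at most $T^{-y+o(1)}$ at sites whose $\|\cdot\|$-distance from $F_j$ is at least $yr$. The function $\tilde f$ is supported on $Q_j\cup\dots\cup Q_k$.

By (P1)--(P3), each of these cells is at $\|\cdot\|$-distance at least $3\eta r$ from $F_j$. For $Q_j$ itself the distance is at least $(d_j\wedge\theta+3\eta)r$. We bound the occupation times by~\eqref{eq:occupation} if $j<k$, and by $T^\theta$ if $j=k$. Recalling Proposition~\ref{prop:dyn}(iii) and $N=T^{o(1)}$, we find that the probability that~\eqref{eq:avoid} first fails at $j$ is at most
\[ \iota+T^{o(1)}\Big(T^{-2^{-j}\eta}+T^{d_j\wedge\theta}\,T^{-(d_j\wedge\theta)-3\eta}+T^{-3\eta}\Big). \]
This tends to zero, which proves the claim.

\emph{Step 3: the last peak is reached in time.}
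Before $\tau_0$ the population lies in $\cB_{\rho_0r/2}$, and some $x_i$ lies in $\cB_{\rho_0}$. By~\eqref{eq:occupation} and Markov's inequality, $\tau_0\le T^{2\rho_0}$ outside an event of probability $o(1)$.

Now let $j<k$. By Proposition~\ref{prop:dyn}(iii), we may assume that $R_t>\ka_j-4\iota>\la(D_j)$ on $[\tau_j,\tau_{j+1}]$, except on a set of times of measure at most $G\log N$. Whenever $R_t>\la(D_j)$, some particle is outside $D_j$. By~\eqref{eq:avoid}, one of $Q_j,\dots,Q_k$ is then occupied. By Step 1, the expected time for which this happens is at most $T^{\theta-5\eta+o(1)}$. Hence $\tau_k\le T^{\theta-\eta}$ outside an event of probability $o(1)$.

No particle leaves $\cB_{Kr}$ up to $\tau_{k+1}$, and $\tau_{k+1}<e^G$. By Proposition~\ref{prop:dyn}(i), we may therefore assume that $\zeta>\tau_{k+1}\ge T^\theta$. By Proposition~\ref{prop:dyn}(iii), we may also assume that $R$ exceeds $\ka_k-4\iota$ within time $2G\log N$ of $\tau_k$. Since $R$ does not drop, at time $t=T^\theta$ we have
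\begin{equation}\label{eq:final}
R_t\ge\la_k-8\iota,\qquad n_t\text{ is supported in }D':=D_k\cup Q_k .
\end{equation}

\emph{Step 4: the profile.}
Write $Q=Q_k$, $D=D_k$, $L=\log r$ and $\la'=\la(D')$. Let $\phi\ge0$ be a unit principal eigenfunction of $D'$. We have $B(z_k,\sqrt r)\subset D'$ and $\la_k\le\la'\le\ka_r(u_k)+\delta$, so $(D,\la')$ is admissible. For $x\in D$,
\begin{equation}\label{eq:phi}
\phi(x)=\sum_{y\in D,\ y'\in Q,\ y\sim y'}g_D^{\la'}(x,y)\phi(y').
\end{equation}
By Proposition~\ref{prop:env}(iv), the part of $\phi$ outside $B(z_k,\ell)$ has norm at most $e^{-c\ell}$. Hence $\la'-\la_k\le e^{-c\ell}$. Equation~\eqref{eq:phi} also gives $\|\phi\1_D\|_2\le2d\delta^{-1}\|\phi\1_Q\|_2$. Together with~\eqref{eq:harnack}, this shows that $\phi\ge\exp(-L^{55d^2})$ on $Q$.

Consider the non-negative form $\mathcal E(v)=\ip v{(\la'-H)v}$ on functions supported in $D'$. The ground state representation, on the component of $D'$ that contains $Q$, gives
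\[ \mathcal E(v)\ge\sum_{\{x,y\}\subset Q,\ x\sim y}\phi(x)\phi(y)\Big(\frac{v(x)}{\phi(x)}-\frac{v(y)}{\phi(y)}\Big)^2 . \]
So $\bar v=v-(v(z_k)/\phi(z_k))\phi$ satisfies $\|\bar v\1_Q\|_2\le\exp(L^{56d^2})\sqrt{\mathcal E(v)}$. Since $\mathcal E(\bar v)=\mathcal E(v)$ and $\la(D)\le\la'-\delta$,
\[ \sqrt\delta\,\|\bar v\1_D\|_2\le\sqrt{\mathcal E(\bar v\1_D)}\le\sqrt{\mathcal E(v)}+\sqrt{\la'+4d}\,\|\bar v\1_Q\|_2 . \]
Altogether $\|\bar v\|_2\le\exp(L^{60d^2})\sqrt{\mathcal E(v)}$.

Recall that $\ell=L^{101d^2}$ and $|D'|\le r^{2d}$. It follows that every non-negative unit vector $v$ on $D'$ with $\mathcal E(v)\le2e^{-c\ell}$ satisfies $\|v-\phi\|_1\le e^{-c'\ell}$. By~\eqref{eq:final} and~\eqref{eq:G}, this applies to $v_{T^\theta}$. It also applies to the unit principal eigenfunction of each ball $B$ in the statement, because $\la(B)\ge\la_k$. All these vectors have $\ell^1$-norm at least one, so normalising them gives $\|\mu_{T^\theta}-\pi_B\|_1\le4e^{-c'\ell}$.

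We have excluded events of total probability at most $3\eps+o(1)$, and $c'$ does not depend on $\eps$. Outside these events, all particles stay in $\cB_{Kr}$ up to time $T^\theta$. This proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Take $B=B(z(\theta),\ell)$ in Proposition~\ref{prop:main}. The mass of $\mu_{T^\theta}$ outside $B$ is at most $e^{-c\ell}$, while some site of $B$ has mass at least $c\ell^{-d}$. So with probability tending to one,
\begin{equation}\label{eq:Z}
Z^{\max}(T^\theta)\in B(z(\theta),\ell).
\end{equation}
Thus $W_T(\theta)\to w(\theta)$ in probability under our coupling. The coupling does not depend on $\theta$, so the finite-dimensional distributions converge. The tightness statement is part of Proposition~\ref{prop:main}.
\end{proof}

\section{Proof of the localisation and ageing results}\label{sec:ageing}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
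By~\eqref{eq:Z}, with probability tending to one the ball in the theorem lies between $B(z(1),\ell)$ and $B(z(1),\sqrt r)$. So (i) follows from Proposition~\ref{prop:main}. The site $z(1)$ does not depend on $N$ or on the particles. Both populations in (ii) are therefore close to $\pi_{B(z(1),\ell)}$.

For (iii), let $\P(\xi(0)>x)=x^{-\alpha}$ for $x\ge1$, so that $a(r)=r^{d/\alpha}$. Consider pairs of sites in $B(0,r\log r)$, within distance $2\ell$ of each other, at both of which $\xi>r^{2d/(3\alpha)}$. Their expected number is $r^{-d/3+o(1)}$. Also, with probability tending to one, the ball $B(z(1),\ell)$ lies in $B(0,r\log r)$ and has eigenvalue $\la\ge r^{5d/(6\alpha)}$.

The ball then contains exactly one site with $\xi>r^{2d/(3\alpha)}$. At every other site $x$, its unit principal eigenfunction is at most $2d/(\la-\xi(x))\le Cr^{-5d/(6\alpha)}$. The ball has only $O(\ell^d)$ sites, so $\pi_{B(z(1),\ell)}$ gives mass $1-o(1)$ to a single site. The same is then true of $\mu_T$.
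\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ageing}]
If $w(\theta)=w(1)$, then $z(\theta)=z(1)$. Otherwise, outside an event of probability $o(1)$, the balls $B(z(\theta),\ell)$ and $B(z(1),\ell)$ are disjoint. Proposition~\ref{prop:main} therefore gives
\[ \|\mu_{T^\theta}-\mu_T\|_1\to2\cdot\1\{w(\theta)\ne w(1)\}\quad\text{in probability}, \]
which proves the convergence.

We have $w(\theta)=w(1)$ exactly when the step of $w(1)$ exceeds $\theta$. This step lies in $(1,\infty)$, which gives the two limits of $I$. If $I(\theta)=1$ for some $\theta>1$, self-similarity would give $I(\theta^n)=1$ for all $n$. Hence $I(\theta)<1$.

Finally, repeat the deletion argument in the proof of Lemma~\ref{le:limit} with $\cB_{7+5\theta}$ in place of $\cB_7$. With positive probability, $\cC_1$ occurs and the fittest atom of $\cB_2$ has step greater than $5\theta$. In that case $w(5)=w(5\theta)$. By self-similarity, $I(\theta)>0$.
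\end{proof}

\end{document}
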